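# Singular continuous spectrum and the exact spreading rate of two-dimensional magnetic Dirac systems with broken symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotationally symmetric Dirac operators in the plane can have dense point spectrum and bounded dynamics. We show that neither property is stable once the symmetry is broken. For every non-symmetric field satisfying a condition on a single circle, a generic *radial* correction of the electric potential turns intervals of singular spectrum into purely singular continuous spectrum. This confirms a conjecture of Cárdenas, Pavez and Stockmeyer. We also determine the growth of the expected radius when the flux grows like $r^{1+\alpha}$ and the symmetry is broken in a bounded annulus. For localized states of finite energy it is asymptotically at most $((1+\alpha)\log t/\log\log t)^{1/(1+\alpha)}$. For a generic perturbation every such state attains this bound, constant included.

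## 1. Introduction

Let $H_0$ be a massless Dirac operator on $L^2(\mathbb R^2,\mathbb C^2)$ whose magnetic field $B$ and electric potential $V$ depend only on $r=|x|$. It is an orthogonal sum of one-dimensional operators $h_m$, labelled by the total angular momentum. If the vector potential dominates $V$ at infinity, each $h_m$ has discrete spectrum. If also $V^2/B\to\infty$, the eigenvalues can fill the line densely [MS], by a mechanism that Miller and Simon [MiS] found for Schrödinger operators. These systems are dynamically localized [BMST]. In particular, for localized states of finite energy the expected radius
$$R_\varphi(t)=\langle\varphi(t),|x|\,\varphi(t)\rangle$$
stays bounded.

Both facts rest on separation of variables. What remains of them for $H=H_0+W$, with $W$ not radial, was studied by Cárdenas, Hundertmark, Stockmeyer and Vugalter [CHSV] for Schrödinger operators and by Cárdenas, Pavez and Stockmeyer [CPS] for Dirac operators. For $B\sim r^{\alpha-1}$ and rapidly decaying $W$, their tunneling estimates give
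$$R_\varphi(t)\lesssim(\log t)^\sigma,\qquad \sigma=\frac1{1+\alpha}.$$
Two questions were left open. The first is the spectral type. At the end of [CPS, Section 2.1] it is conjectured that a slight breaking of the symmetry produces singular continuous spectrum, and the introduction of [CHSV] expresses the same expectation. The second is whether $R_\varphi(t)$ really grows, and how fast. We know of no earlier lower bound.

We address both questions for Dirac operators. Theorem 2.1 says that the conjectured phenomenon does not depend on the way the symmetry is broken. The non-symmetric field is fixed, may be arbitrarily weak, and need not decay. Only a radial potential is chosen generically, and such a potential is harmless in the symmetric case. Theorem 2.2 gives the exact law
$$\limsup_{t\to\infty}\frac{R_\varphi(t)}{\ell(t)}=\|\varphi\|^2,\qquad \ell(t):=\Big((1+\alpha)\frac{\log t}{\log\log t}\Big)^{\sigma},\tag{1.1}$$
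for generic perturbations that break the symmetry in a given annulus.

The closest earlier results concern perturbations of finite rank. Gordon [G1, G2] and del Rio, Makarov and Simon [DMS] proved that they generically destroy dense point spectrum, and logarithmic upper bounds on the resulting transport appear in [DJLS]. For quasiperiodic operators on $\mathbb Z$, sharp logarithmic bounds were recently obtained in [LW]. The finite rank theory does not extend to potentials, since a radial potential leaves the spectrum of $H_0$ pure point at every coupling. Our proofs have two new elements.

1. **Rigidity of solutions.** If the potential contains a sufficiently rough radial term, then two solutions that are orthogonal on every circle must be separated by a rotational symmetry (Proposition 4.1). The proof uses iterated brackets, as in geometric control theory. It shows that radial potentials alone suffice for the von Neumann–Wigner non-crossing rule, in the transversality form of [CdV, Te]. On the other hand, a stable eigenvalue inside the essential spectrum is forced to cross other levels.

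2. **Simultaneous resonances.** We bring finitely many bound states into exact resonance with remote states of angular momentum about $N$, and show that the tunneling amplitudes are $e^{-(\sigma+o(1))N\log N}$. At a suitable time all these states have tunneled completely.

*Organization of the paper.* Section 2 contains the model and the results, and Section 3 the preliminaries. Section 4 proves the rigidity statement and Section 5 proves Theorem 2.1. Theorem 2.2 is proved in Sections 6 and 7. Two appendices contain the estimates for the radial equation.

## 2. The model and main results

### 2.1. The model

For real, locally bounded $\mathbf A$ and $V$, let
$$H=\boldsymbol\sigma\cdot(-i\nabla-\mathbf A)+V\quad\text{on }\mathcal H=L^2(\mathbb R^2,\mathbb C^2),\qquad B=\operatorname{curl}\mathbf A .$$
This operator is essentially self-adjoint on $C_c^\infty$, and $e^{-itH}$ propagates at speed at most one [Ch]. We write $\varphi(t)=e^{-itH}\varphi$, and $\mathbb P_I(H)$ for spectral projections. The substitution $\psi=r^{-1/2}e^{-i\theta\sigma_3/2}u$ gives
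$$H=\sigma_1(-i\partial_r-A_r)+\sigma_2(J/r-A_\theta)+V,\qquad J=-i\partial_\theta,\tag{2.1}$$
with measure $dr\,d\theta$ and $u$ antiperiodic in $\theta$. The eigenspaces of $J$ are called *channels* and are labelled by $m\in\mathbb Z+\frac12$. We write $u_m(r)\in\mathbb C^2$ for the Fourier coefficients of $u$, and $\langle u(r),v(r)\rangle$ for the scalar product on the circle of radius $r$.

For radial fields we take $A_r=0$ and $A_\theta=A(r)=r^{-1}\int_0^r sB(s)\,ds$. The operator is then $H_0=\bigoplus_m h_m$, where
$$h_m=-i\sigma_1\partial_r+\sigma_2(m/r-A)+V .$$

**Condition 1** (the symmetric system). The fields $B>0$ and $V$ are radial and smooth for $r>0$, and $A,V$ are bounded near $0$. As $r\to\infty$,
$$B=(1+\alpha+o(1))r^{\alpha-1},\qquad V=(v_0+o(1))r^\kappa,\qquad 0\le\kappa<\alpha<2\kappa+1,$$
with $v_0\ne0$ if $\kappa>0$.

This covers the growing power-law potentials with $V/A\to0$ and $V^2/B\to\infty$, and the purely magnetic case with $0<\alpha<1$. The constant in $B$ is fixed by scaling. By Lemma 3.2, $H_0$ has pure point spectrum dense in $\mathbb R$.

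**Condition 2** (broken symmetry). The functions $A_r,A_\theta,V$ are $2\pi/n$-periodic in $\theta$ for some $n\ge1$. There is a circle $r=r_0$ such that:

- (a) near it these functions are smooth, and extend smoothly to holomorphic functions of $\theta$ in a strip;
- (b) the mean of $B$ over it is not zero;
- (c) the only rotations that preserve both $B$ and $V$ on it are the multiples of $2\pi/n$.

Under Condition 2, $H$ is reduced by the $n$ *sectors* formed by the channels in a residue class modulo $n$.

**Remark.** Part (c) holds for almost every $r_0$ if $B$ and $V$ are real-analytic for $r>0$ and have a rotation group of order $n$. Condition 2 also holds for $H_0+w(r)Y(\theta)$, for any smooth $w\not\equiv0$ and any non-constant analytic $Y$.

Fix an integer $k\ge0$. Let $\mathcal U$ be the closure, in the $C^k$ norm, of the real radial functions in $C_c^\infty(\mathbb R^2)$. Fix also $0<a<b$ and $\beta\ge0$. Let $\mathcal X$ be the Banach space of real potentials
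$$W=\sum_{l\in\mathbb Z}w_l(r)e^{il\theta},\qquad \|W\|_{\mathcal X}=\sum_l e^{\beta|l|}\|w_l\|_{C^k}<\infty,$$
with $w_0\in\mathcal U$ and $\operatorname{supp}w_l\subset[a,b]$ for $l\neq0$. For $\beta>0$ they are analytic in the angle, as in [CPS]. A property is *generic* if it holds on a dense $G_\delta$ set.

### 2.2. Main results

**Theorem 2.1.** *Let $H$ satisfy Condition 2. Let $I$ be an open interval that lies in the spectrum of $H$ in each sector and carries no absolutely continuous spectrum. Then, for generic $U\in\mathcal U$, the spectrum of $H+U$ contains $I$ and is purely singular continuous there.*

**Theorem 2.2.** *Let $H_0$ satisfy Condition 1, and let $H=H_0+W$ with $W\in\mathcal X$.*

*(i) For every $W$, every $\nu>0$ and every $\varphi$ of bounded energy with $|x|^{\nu/2}\varphi\in\mathcal H$,*
$$\limsup_{t\to\infty}\ \ell(t)^{-\nu}\langle\varphi(t),|x|^\nu\varphi(t)\rangle\le\|\varphi\|^2.\tag{2.2}$$

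*(ii) For generic $W$ there are times $t_p\to\infty$ such that, for all $\varphi\in\mathcal H$ and $\gamma>0$,*
$$\big\|\mathbb 1_{\{|\,r/\ell(t_p)-1|>\gamma\}}\,\varphi(t_p)\big\|\to0 .\tag{2.3}$$
*Hence equality holds in (2.2), and $H$ has purely singular continuous spectrum equal to $\mathbb R$. There are also times $s_p\to\infty$ with $\varphi(s_p)\to\varphi$ for all $\varphi$.*

### 2.3. Consequences of the main results

**Corollary 2.3.** *Let $H_0$ satisfy Condition 1. Let $W$ be a bounded electric and magnetic perturbation with $W=O(|x|^{-p})$ for some $p>2+2\alpha$, such that $H_0+W$ satisfies Condition 2. Then $H_0+W+U$ has purely singular continuous spectrum $\mathbb R$ for generic $U\in\mathcal U$. In contrast, $H_0+U$ has pure point spectrum for every $U\in\mathcal U$.*

For example, one can take $W=\varepsilon w(r)\cos\theta$ with any $\varepsilon\ne0$ and any nonzero $w\in C_c^\infty(0,\infty)$. This proves the conjecture of [CPS].

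**Remark.** (i) By (1.1), the power $\sigma$ of the logarithm in the earlier upper bound is correct, and the true rate is smaller by a factor of order $(\log\log t)^\sigma$.

(ii) Genericity cannot be omitted, because pure point spectrum occurs for a dense set of $W\in\mathcal X$ (Proposition 6.1). We do not decide the spectral type of any individual non-symmetric operator. The exact rate is proved only when the symmetry is broken in a bounded region.

## 3. Preliminaries

### 3.1. Standard facts

A *cutoff* is a smooth radial function $0\le\chi\le1$ that equals $1$ near the origin and for which $\Omega=\{\chi>0\}$ is a disc. We use the following facts.

**(F1)** By interior elliptic estimates in $H^1$ and then in $W^{1,4}$, the supremum of $|f|$ on a compact set is controlled by the $L^2$ norms of $f,Hf,H^2f$ on a neighbourhood. For bounded, compactly supported $\chi$, the operator $\chi(H-i)^{-1}$ is compact, and $\chi\mathbb P_I(H)$ is Hilbert–Schmidt for bounded $I$.

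**(F2)** A solution of $Hu=Eu$ on a connected open set that vanishes on an open subset is zero [Ca].

**(F3)** If $W$ is bounded and $\mathbb P_I(H+W)W\mathbb P_I(H)$ is trace class for all bounded $I$, then the absolutely continuous parts of $H$ and $H+W$ are unitarily equivalent (Birman; see [Ya, Chapter 6]).

**(F4)** For a cutoff $\chi$ and almost every $E$, the limit
$$K=\lim_{\epsilon\downarrow0}\chi^{1/2}(H-E-i\epsilon)^{-1}\chi^{1/2}$$
exists in norm. It is self-adjoint for almost every $E$ in an interval without absolutely continuous spectrum (Birman–Entina; see [Ya, Chapter 6]).

**(F5)** If $S\subset\mathbb R$ is a Lebesgue null set, then $\mathbb P_S(H+\lambda\chi)\chi^{1/2}=0$ for almost every $\lambda$ (spectral averaging; see [CH]).

**(F6)** The set of $U\in\mathcal U$ for which $H+U$ has no absolutely continuous spectrum in a given open interval is a $G_\delta$ [Si].

### 3.2. Reduction to a disc

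Call $E$ *regular* if it is not an eigenvalue of $H$ and the limit $K$ in (F4) exists and is self-adjoint.

**Lemma 3.1.** *For regular $E$, the operator $K$ is injective on $L^2(\Omega,\mathbb C^2)$. Its inverse $\mathsf H$ is self-adjoint with compact resolvent, has $C_c^\infty(\Omega)$ in its domain, and acts as $\chi^{-1/2}(H-E)\chi^{-1/2}$. If $Y$ is a bounded potential supported in $\{\chi=1\}$, then $\psi\mapsto\chi^{1/2}\psi$ maps $\ker(H+Y-\mu\chi-E)$ injectively into $\ker(\mathsf H+Y-\mu)$.*

*Proof.* Since $E$ is not an eigenvalue, $\epsilon(H-E-i\epsilon)^{-1}\to0$ strongly. Therefore $(H-E)\psi=\chi^{1/2}h$ implies $Kh=\chi^{1/2}\psi$. Taking $\psi\in C_c^\infty(\Omega)$ shows that $K$ has dense range and identifies $\mathsf H$ on test functions. By symmetry, $\mathsf H$ acts in the same way, in the sense of distributions, on its whole domain. For the last claim take $h=(\mu-Y)\chi^{1/2}\psi$. If $\chi^{1/2}\psi=0$, then $H\psi=E\psi$, so $\psi=0$. ∎

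### 3.3. The levels of the symmetric system

Assume Condition 1, except that $V$ need only be continuous, and fix $E_*>0$. A *level* is an eigenvalue of some $h_m$ in $[-E_*,E_*]$. We write its normalized eigenfunction as $\phi=\rho\,(\cos\vartheta,-i\sin\vartheta)$, and put $r_m=|m|^\sigma$.

**Lemma 3.2.**

*(i) Each $h_m$ has simple discrete spectrum. There are no levels for large negative $m$. For large positive $m$ there are at most $Cm$ levels, at mutual distance at least $e^{-Cm}$.*

*(ii) For each $\gamma>0$ there are $c,C>0$ such that*
$$\|\mathbb 1_{r<(1-\gamma)r_m}\phi\|\le Ce^{-c|m|},\qquad \|\mathbb 1_{r>L}\phi\|\le Ce^{-cL^{1+\alpha}}\quad\text{for }L\ge(1+\gamma)r_m .$$

*(iii) Let $m\to\infty$. On $(0,r_m/2]$ we have $\vartheta\to0$ uniformly and $cm/r\le(\log\rho)'\le m/r$. On $[r_m/200,2r_m]$ we have $\rho\ge e^{-Cm}$. For fixed $r$, $\rho(r)=e^{-(\sigma+o(1))m\log m}$.*

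*(iv) Fix $E\in\mathbb R$, $\delta>0$ and a residue class. The distance from $E$ to the union of the spectra of the $h_m$, with $m\in[N,(1+\delta)N]$ in that class, tends to $0$ as $N\to\infty$.*

*The estimates (i)–(iii) are uniform under the addition of a radial potential bounded by $1$.*

The proof is in Appendix A. Let $Q_m$ be the projection onto the levels of channel $m$, and let $D=\{r<b\}$. By (i) and (iii),
$$\|\mathbb 1_DQ_m\|\le e^{-(\sigma+o(1))m\log m}.\tag{3.1}$$

If $W$ is bounded and $O(|x|^{-p})$ with $p\sigma>2$, then (i) and (ii) give $\sum\|W\phi\|<\infty$, where the sum runs over all levels. By (F3), $H_0+W$ has no absolutely continuous spectrum. By (iv) and Weyl's theorem, its spectrum is $\mathbb R$ in every sector. Thus Corollary 2.3 follows from Theorem 2.1. Absorbing $w_0$ into $V$, we also see that for all $W\in\mathcal X$ the spectrum of $H_0+W$ is $\mathbb R$ and is purely singular.

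## 4. Rigidity of solutions

Call $U\in C^k$ *rough* on an interval if it is not of class $C^{k+1}$ on any subinterval. Adding a small multiple of one fixed rough function to smooth functions shows that compactly supported potentials which are rough on a given bounded interval are dense in $\mathcal U$.

Suppose that (a) and (b) of Condition 2 hold. A gauge transformation near the circle replaces $A_\theta$ by its angular mean $A(r)$. It preserves the scalar products on circles and the sectors. By (b), $(rA)'\ne0$. Hence there are intervals $\mathcal I$, arbitrarily close to $r_0$, on which
$$2rA(r)\notin\mathbb Z.\tag{4.1}$$
If (c) holds, we take $\mathcal I$ so close to $r_0$ that, for $l$ in a symmetric finite set generating $n\mathbb Z$, the pair of Fourier coefficients $(\hat B(r,l),\hat V(r,l))$ never vanishes on $\mathcal I$.

**Proposition 4.1.** *Let $U$ be radial and rough on $\mathcal I$, and consider solutions of $(H+U)u=Eu$ in the annulus $r\in\mathcal I$.*

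*(i) If $u,v$ have the same energy and $\langle u(r),v(r)\rangle=0$ on $\mathcal I$, then $|u_m(r)|\,|v_m(r)|=0$ for all $m$ and $r\in\mathcal I$.*

*(ii) If in addition (c) holds and $u,v$ lie in the same sector, then one of them vanishes on an open set.*

*(iii) If $A_r=0$ and $V$ is radial on $\mathcal I$, and $u^1,\dots,u^d$ are nonzero solutions with distinct energies, then the functions $\|u^i(r)\|^2$ are linearly independent on $\mathcal I$.*

*Proof.* Use an eigenbasis of $\sigma_1$, with components $u_\pm$. Let $\tau=\operatorname{diag}(1,-1)$, let $\tau_+$ and $\tau_-$ be the upper and lower off-diagonal matrix units, and let $\tau_1=\tau_++\tau_-$. Put $M=J/r-A(r)$ and $w=\operatorname{diag}(w_+,w_-)$ with $w_\pm=A_r\mp V$. By (2.1) the equation reads
$$u'=\big(\tau_1M+iw-i(U-E)\tau\big)u.\tag{4.2}$$
Here $J$ commutes with everything except $w$, which is analytic in $\theta$. The usual elliptic estimates on nested annuli therefore give $\|J^pu\|\le C^{p+1}p!$ locally. By (4.2), $u$ is then a $C^{k+1}$ function of $r$ with values in the analytic functions of $\theta$. In particular $u_m$ decays exponentially in $m$.

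We use two observations.

**(A)** If $F,G\in C^{k+1}$ and $F+UG=0$ on an interval, then $F=G=0$ there. Indeed, otherwise $U=-F/G$ on a subinterval.

**(B)** Let $M_m=m/r-A$, and let $c_m$ decay exponentially. If $\sum_mc_mM_m^p=0$ for all even $p\ge0$, or for all odd $p\ge1$, then all $c_m$ vanish. Indeed, $\sum c_m\cos(tM_m)$, respectively $\sum c_m\sin(tM_m)$, is analytic near the real axis and flat at $t=0$, so it vanishes. By (4.1) the frequencies $|M_m|$ are distinct and nonzero.

*(i)* Let $\mathcal N$ be the space of smooth families $X(r)$ of operators on smooth spinors on the circle for which $\langle u(r),X(r)v(r)\rangle\equiv0$. Differentiating with (4.2) gives
$$\langle u,(\mathcal DX)v\rangle+iU\langle u,[\tau,X]v\rangle=0,\qquad \mathcal DX:=X'+\{\tau_1M,X\}-i[w+E\tau,X].$$
By (A), $\mathcal N$ is invariant under both $\mathcal D$ and $[\tau,\cdot\,]$. The second invariance shows that the diagonal part of an element of $\mathcal N$, and each of its two off-diagonal parts, belong to $\mathcal N$ separately.

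The off-diagonal part of $\mathcal D(M^{2p})$ is $2M^{2p+1}\tau_1$. The diagonal part of $\mathcal D(M^{2p+1}\tau_+)$ is $M^{2p+2}$. Since $1\in\mathcal N$, induction gives $M^{2p}\in\mathcal N$ and $M^{2p+1}\tau_\pm\in\mathcal N$ for all $p$. By (B),
$$\bar u_{+,m}v_{-,m}=\bar u_{-,m}v_{+,m}=\bar u_{+,m}v_{+,m}+\bar u_{-,m}v_{-,m}=0 .$$
Thus the vectors $u_m,v_m\in\mathbb C^2$ are both orthogonal and linearly dependent, so one of them is zero.

*(ii)* Fix $m$ in the sector. By (i) we may assume that $u_m\equiv0$ on a subinterval. Let $\mathcal L$ be the space of smooth spinors $\xi(r,\theta)$ with $\langle\xi(r),u(r)\rangle\equiv0$ on that subinterval. Differentiation and (A) show that $\mathcal L$ is invariant under $\tau$ and under $\partial_r+\tau_1M-iw$. Separating the two components, we see that it is invariant under $\tau_1M$ and $\partial_r-iw$ separately.

The space $\mathcal L$ contains $e^{im\theta}\mathbf e_\pm$, where $\mathbf e_\pm$ are the basis spinors. Hence it contains $(\tau_1M)^pw_\pm e^{im\theta}\mathbf e_\pm$ for all $p$. Applying (B) to even and to odd $p$ gives
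$$\overline{\hat w_\pm(r,l)}\,u_{m+l}(r)=0\quad\text{for all }l.$$
For $l\neq0$ we have $\hat B(r,l)=-il\hat A_r(r,l)/r$. Therefore $u_{m+l}\equiv0$ on the subinterval for every $l$ in our generating set. Iterating, all components of $u$ in the sector vanish there.

*(iii)* Suppose that $\sum c_i\|u^i(r)\|^2\equiv0$. Let $\mathcal N$ now consist of the tuples $(X_i)$ with $\sum\langle u^i,X_iu^i\rangle\equiv0$, and use $E=E_i$ in the $i$-th entry of $\mathcal D$. Let $P_m$ be the projection onto channel $m$. The argument of (i) gives $(c_iP_m\tau_+)\in\mathcal N$.

The off-diagonal part of $\mathcal D(P_m\tau_+)$ is $2i(V-E_i)P_m\tau_+$. Hence $(c_iE_i^pP_m\tau_+)\in\mathcal N$ for all $p$. Since the energies are distinct, each entry alone belongs to $\mathcal N$. Taking the diagonal part of $\mathcal D$ once more gives $c_iM_m|u^i_m|^2=0$ for all $m$. So $c_i=0$. ∎

## 5. Proof of Theorem 2.1

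By (F1) and Weyl's theorem, $I$ stays in the spectrum of $H+U$ in each sector. By (F1), (F3) and (F6), generically there is no absolutely continuous spectrum in $I$. It remains to exclude eigenvalues, and we work in one sector throughout.

For a unit vector $\varphi$ and a compact interval $I'\subset I$, let $\mathcal F$ be the set of $U$ for which $H+U$ has a normalized eigenvector $\psi_U$, with eigenvalue $E(U)\in I'$, such that $\|\psi_U-\varphi\|\le10^{-3}$. By weak compactness $\mathcal F$ is closed. Countably many such sets cover all $U$ with an eigenvalue in $I$. By Baire's theorem it suffices to show that $\mathcal F$ has empty interior.

Suppose that $\mathcal F$ contains a ball. We may take its centre to be compactly supported and rough near $r_0$, and we absorb the centre into $H$. The eigenvalue $E(U)$ is unique, because two orthogonal unit vectors cannot both be close to $\varphi$. From
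$$(E(U)-E(U'))\langle\psi_U,\psi_{U'}\rangle=\langle\psi_U,(U-U')\psi_{U'}\rangle$$
we obtain, on the ball,
$$\big|E(U)-E(U')-\langle\varphi,(U-U')\varphi\rangle\big|\le10^{-2}\|U-U'\|_\infty.\tag{5.1}$$

**Step 1. Passage to discrete spectrum.** Fix a cutoff $\chi_0$ with $\langle\varphi,\chi_0\varphi\rangle\ge0.99$, and a small $s_0>0$ with $E(0)-s_0/2\in I$. Let $p$ be an arbitrary integer. Since $I$ lies in the essential spectrum, there is a $p$-dimensional space of test functions on which
$$\|(H-E(0)+s_0/2)\eta\|\le10^{-2}s_0\|\eta\|.\tag{5.2}$$
Let $\chi=\chi_0(\cdot/L)$, with $L$ so large that $\chi=1$ near their supports, near $\operatorname{supp}\chi_0$, and near the circle $r=r_0$. The $C^k$ norm of $\chi$ is bounded independently of $p$. By (F4), choose a regular $E$ with $|E-E(0)|\le10^{-2}s_0$, and let $\mathsf H$ be as in Lemma 3.1.

Consider potentials $U$ supported in $\{\chi=1\}$ and close to the segment $\Gamma=\{-s\chi_0:0\le s\le s_0\}$. Suppose $s_0$ was chosen small enough, which can be done independently of $p$. Then (5.1) shows that the equation $E(U-\mu\chi)=E$ has a unique small solution $\mu(U)$. This solution is continuous in $U$, and
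$$|\mu(0)|\le0.1s_0,\qquad \mu(-s_0\chi_0)\le-0.9s_0 .\tag{5.3}$$
By Lemma 3.1, $\mu(U)$ is an eigenvalue of $\mathsf H+U$. Label the eigenvalues of $\mathsf H+U$ continuously and with multiplicity as $\dots\le\mu_j(U)\le\mu_{j+1}(U)\le\dots$.

**Step 2. There is an index $j_0$ with $\mu=\mu_{j_0}$ on $\Gamma$.** Let $U\in\Gamma$, and let $f,g$ be unit eigenvectors of $\mathsf H+U$ for the eigenvalue $\mu(U)$. By Proposition 4.1(ii) and (F2), there is a smooth radial $u$, supported in $\{\chi=1\}$, with $\langle f,ug\rangle\ne0$.

The set of such triples $(U,f,g)$ is compact. So we may always take $u$ from one finite-dimensional space $\mathcal V$ of such functions, with $\chi_0\in\mathcal V$. The same then holds for all $U$ in a convex open neighbourhood $\mathcal T$ of $\Gamma$ in $\mathcal V$.

Suppose that $\mu(U)$ has multiplicity $d\ge2$ at some $U\in\mathcal T$, with eigenprojection $\Pi$. The matrices $\Pi u\Pi$, $u\in\mathcal V$, span at least two dimensions modulo scalars. Otherwise they would be simultaneously diagonalizable, and two vectors of a common eigenbasis would contradict the choice of $\mathcal V$.

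Near $U$, perturbation theory represents these $d$ eigenvalues by an analytic Hermitian $d\times d$ matrix whose differential is $u\mapsto\Pi u\Pi$. Wherever the multiplicity is still $d$, the traceless part of this matrix vanishes. Such points therefore lie in a submanifold of codimension two.

Consequently the closed set where $\mu(U)$ is a multiple eigenvalue is covered by countably many submanifolds of codimension two. Its complement in $\mathcal T$ is dense and connected. On the complement the index of $\mu(U)$ is locally constant, hence constant. The claim follows by continuity.

**Step 3. Counting.** By (5.2), $\mathsf H$ has at least $p$ eigenvalues in $[-0.6s_0,-0.4s_0]$. By (5.3) their indices are smaller than $j_0$. By Step 2 and (5.3), each of them decreases by at least $0.3s_0$ along $\Gamma$, while staying in $[-1,1]$. The Hellmann–Feynman formula gives
$$0.3\,p\,s_0\le\int_0^{s_0}\operatorname{tr}\big(\chi_0\,\mathbb P_{[-1,1]}(\mathsf H-s\chi_0)\big)\,ds .$$
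Near $\operatorname{supp}\chi_0$ the operator $\mathsf H$ acts as $H-E$. By the local estimate in (F1), the trace is bounded independently of $p$, $L$ and $E$. Since $p$ is arbitrary, this is a contradiction. ∎

## 6. The upper bound and localized reference operators

### 6.1. Proof of Theorem 2.2(i)

Absorb $w_0$ into $H_0$, so that $W$ is supported in $\overline D$. Choose $E_*$ and $f\in C_c^\infty(-E_*,E_*)$ with $0\le f\le1$ and $f(H)\varphi=\varphi$. By Duhamel's formula and finite propagation speed, $e^{isH}-e^{isH_0}$ maps into functions supported in $r\le b+|s|$. Since $\hat f$ decays rapidly, $r^{\nu/2}(f(H)-f(H_0))$ is bounded. It therefore suffices to estimate
$$\|r^{\nu/2}f(H_0)\varphi(t)\|^2\le\sum_m\|r^{\nu/2}Q_m\|^2\,\|Q_m\varphi(t)\|^2 .$$

By Lemma 3.2(i) and (ii), $\|r^{\nu/2}Q_m\|^2\le(1+o(1))r_m^\nu$. Put $L=(1+\epsilon)\ell(t)^{1+\alpha}$. The terms with $m\le L$ contribute at most $(1+o(1))L^{\sigma\nu}\|\varphi\|^2$.

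For $m>L$, Duhamel's formula and (3.1) give
$$\|Q_m\varphi(t)\|\le\|Q_m\varphi\|+t\,e^{-(\sigma+o(1))m\log m}\|\varphi\| .$$
The sum $\sum r_m^\nu\|Q_m\varphi\|^2$ is finite, by Lemma 3.2(ii) and the assumption on $\varphi$. Also $\sigma L\log L=(1+\epsilon+o(1))\log t$. So the terms with $m>L$ contribute $o(1)$. Letting $\epsilon\to0$ proves (2.2). ∎

### 6.2. Reference operators

Let $H_1=H_0+w$ with $w\in\mathcal U$, and from now on let $h_m$ and $Q_m$ refer to $H_1$. Call $E$ *Diophantine* if
$$\inf_m\,\langle m\rangle^3\operatorname{dist}(E,\operatorname{spec}h_m)>0 .$$
By Lemma 3.2(i) and the Borel–Cantelli lemma, almost every $E$ is Diophantine. For such $E$, with $|E|<E_*-1$, and for $z=E+i\epsilon$ with $0\le\epsilon\le1$,
$$\|(h_m-z)^{-1}\mathbb 1_D\|\le C\langle m\rangle^3\|Q_m\mathbb 1_D\|+C\|(h_m-i)^{-1}\mathbb 1_D\|.\tag{6.1}$$
The right side tends to $0$ as $|m|\to\infty$, by (3.1) and (F1). Hence $T(z)=(H_1-z)^{-1}\mathbb 1_D$ converges in norm, as $\epsilon\downarrow0$, to a compact operator $T(E)$. In particular $E$ is regular for every cutoff supported in $D$.

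The pure point part of the next proof follows Simon–Wolff [SW] and Howland [Ho].

**Proposition 6.1.** *For a dense set of $W\in\mathcal X$ there are radii $a<b_0<b_1<b_2<b$ and a decomposition $H=H_0+W=H_1+Y$ with the following properties. The potential $Y$ is supported in $r\le b_2$. On $(b_0,b)$ the potential $W$ is radial and rough. The spectrum of $H$ is pure point, and all eigenvalues are simple and Diophantine for $H_1$.*

*Proof.* We may start from $W=w+Y_0$, where $Y_0$ is supported in $r\le b_0$ and $w$ is radial and rough on $(b_0,b)$. Let $\chi$ be a cutoff that equals $1$ for $r\le b_1$ and is supported in $r\le b_2$. Choose radial $u_p\in C_c^\infty(b_0,b_1)$ with dense span and with $\sum\|u_p\|_{C^{k+1}}$ small. Put $Y_\omega=Y_0+\sum\omega_pu_p$, where $\omega\in[0,1]^{\mathbb N}$ carries the product Lebesgue measure.

Fix a Diophantine $E$, and let $\mathsf H_E$ be the operator of Lemma 3.1 for $H_1$. As functions of a single $\omega_p$, the eigenvalues of $\mathsf H_E+Y_\omega$ are analytic by Rellich's theorem. Two of them either coincide or meet at countably many points. So, for almost every $\omega$, the compression of every $u_p$ to every eigenspace is a scalar.

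If such an eigenspace contained orthonormal vectors $f,g$, then both pairs $(f,g)$ and $(f+g,f-g)$ would be orthogonal on each circle with $b_0<r<b_1$. By Proposition 4.1(i), $f$ and $g$ would vanish on an annulus, contrary to (F2). Thus $\mathsf H_E+Y_\omega$ has simple spectrum for almost every $\omega$.

By Fubini's theorem we can fix $\omega$ and a null set $S$ such that every $E\notin S$ is Diophantine and $\mathsf H_E+Y_\omega$ has simple spectrum. By (F5), choose a small $\lambda$ such that $\mathbb P_S(H)\chi^{1/2}=0$, where $H=H_1+Y$ and $Y=Y_\omega+\lambda\chi$. By Lemma 3.1, the eigenvalues of $H$ outside $S$ are simple.

Suppose that $E\notin S$ is not an eigenvalue of $H$. Then $1+YT(E)$ is invertible by the Fredholm alternative, since an element $h\neq0$ of its kernel would give the eigenvector $T(E)h$. Therefore
$$(H-z)^{-1}\mathbb 1_D=T(z)\big(1+YT(z)\big)^{-1}$$
stays bounded as $\epsilon\downarrow0$. Any finite measure $\mu$ gives zero mass to the set of $E$ with $\int(x-E)^{-2}d\mu(x)<\infty$. It follows that $\mathbb P_{S'}(H)\chi^{1/2}=0$, where $S'$ is the complement of the set of eigenvalues lying outside $S$.

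The range of $\mathbb P_{S'}(H)$ thus consists of functions that vanish on $\{\chi>0\}$, and on it $H=H_1$. It is therefore spanned by eigenfunctions of $H_1$. By (F2) it is zero. ∎

## 7. Resonant tunneling and the proof of Theorem 2.2(ii)

Let $(\varphi_j)$ be an orthonormal basis of $\mathcal H$. Let $\mathcal O_p$ be the set of $W\in\mathcal X$ for which some $t>p$ satisfies
$$\big\|\mathbb 1_{\{|\,r/\ell(t)-1|>1/p\}}\,e^{-itH}\varphi_j\big\|<1/p\qquad\text{for all } j\le p.$$
These sets are open, and (2.3) holds on their intersection. Moreover (2.3) excludes eigenvalues and gives equality in (2.2).

The sets defined in the same way by $\|e^{-itH}\varphi_j-\varphi_j\|<1/p$ are also open. They contain every $W$ for which $H$ has pure point spectrum, so they are dense by Proposition 6.1. This gives the times $s_p$.

It remains to show that $\mathcal O_p$ is dense. Approximate $\varphi_1,\dots,\varphi_p$ by linear combinations of finitely many eigenvectors of an operator from Proposition 6.1. Density then follows from the next statement, with $\delta$ small.

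**Proposition 7.1.** *Let $H=H_0+W=H_1+Y$ be as in Proposition 6.1. Let $\psi_1,\dots,\psi_d$ be orthonormal eigenvectors, and let $0<\delta<1/2$. As $N\to\infty$, there are $W_N\to W$ in $\mathcal X$ and times $t_N\to\infty$ such that*
$$\big\|\mathbb 1_{\{|\,r/\ell(t_N)-1|>2\delta\}}\,e^{-it_N(H_0+W_N)}\psi_i\big\|\to0\qquad(i\le d).$$

*Proof.* Let $E_i$ be the eigenvalues, which are distinct, and take $E_*>\max|E_i|+2$. A quantity is *negligible* if it is $O(N^{-q})$ for every $q$. Constants may depend on all the data except $N$.

**Step 1. Three facts about the $\psi_i$.** First,
$$\|\mathbb 1_{r>L}\psi_i\|=O(L^{-q})\quad\text{for all }q.\tag{7.1}$$
To see this, write $\psi_i=-T(E_i)Y\psi_i$. Split $(x-E_i)^{-1}$ using a function in $C_c^\infty(-E_*,E_*)$ that equals $1$ near $E_i$. The smooth part has a Fourier transform that decays rapidly at infinity, so finite propagation speed applies to it. The other part contributes at most $C\sum\langle m\rangle^3\|\mathbb 1_D\phi\|\,\|\mathbb 1_{r>L}\phi\|$, summed over the levels. This is $O(L^{-q})$ by (3.1) and Lemma 3.2(ii).

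Second, by Proposition 4.1(iii) there are radial $u_j\in C_c^\infty(b_0,b_1)$ with
$$\langle\psi_i,u_j\psi_i\rangle=\delta_{ij}.\tag{7.2}$$

Third, by (F2) each $\psi_i$ has a nonzero component, in some channel $n_i$, on $(b_2,b)$. The upper entry of this component, in the representation (2.1), cannot vanish on an interval. Otherwise the radial equation would force the rough potential to equal $E_i$ there. So we can fix $r_*\in(b_2,b)$ at which all $d$ upper entries are nonzero.

**Step 2. Remote levels.** Put $\delta'=\delta/(2d+1)$. By Lemma 3.2(iv), choose channels
$$m_i\in[(1+2i\delta')N,\ (1+(2i+1)\delta')N]$$
that have levels $E_i-s_i$ with $s_i\to0$. Take radial bumps $\zeta_i$, bounded in $C^k$ and with disjoint supports in $r\ge r_N$, such that $\zeta_i=1$ where $|r/r_{m_i}-1|\le\gamma$. Here $\gamma>0$ is small and fixed.

Add $\sum s_i\zeta_i$ to $H_1$. By Lemma 3.2(ii), channel $m_i$ now has a level within $e^{-cN}$ of $E_i$. By the same estimate, the levels with $m\le0.9N$ have moved by at most $e^{-cN}$. Then add the exponentially small radial potential of Lemma B.1. We obtain a radial operator $H_N=H_1+U_N$, with $U_N\to0$ in $\mathcal U$, that has these properties:

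- Channel $m_i$ has a level $e_i$, with eigenfunction $\phi_i$, such that $e_i-E_i$ is negligible.
- Each $e_i$ is at distance at least $\Delta=e^{-CN}$ from all other levels with $0.9N<m\le2N$.
- For $m\le0.9N$, the spectrum in channel $m$ is at distance at least $c\langle m\rangle^{-3}$ from each $E_i$.

By (7.1), $U_N\psi_i$ is negligible. Let $P$ and $P'$ be the projections onto the levels of $H_N$ with $m>0.9N$ and with $m>2N$, respectively. Put $\bar P=1-P$. By (3.1),
$$\|\mathbb 1_DP\|\le\epsilon_N:=e^{-(0.9\sigma+o(1))N\log N},\qquad\|\mathbb 1_DP'\|\le e^{-(2\sigma+o(1))N\log N}.\tag{7.3}$$

**Step 3. The inner block.** We claim that, for large $N$, the spectrum of $\bar P(H_N+Y)\bar P$ on $\operatorname{Ran}\bar P$ in the interval $|E-E_i|\le N^{-4}$ is one simple eigenvalue. Moreover, this eigenvalue and its eigenvector differ negligibly from $E_i$ and $\psi_i$.

The spectrum in this interval is discrete, since $H_N$ restricted to $\operatorname{Ran}\bar P$ has no spectrum there. By (7.1) and Lemma 3.2(ii), $P\psi_i$ is negligible. So $\bar P\psi_i$ is an approximate eigenvector with negligible error. It remains to prove uniqueness.

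Every eigenvector with eigenvalue $E$ in the interval satisfies $\psi=-(H_N-E)^{-1}\bar PY\psi$. As $N\to\infty$,
$$(H_N-E)^{-1}\bar P\,\mathbb 1_D\to T(E_i)\quad\text{in norm}.$$
Indeed, this holds in each fixed channel, and the bound (6.1) holds for these operators uniformly in $N$. Since $T(E_i)$ is compact, two orthonormal eigenvectors would converge along a subsequence to two orthonormal eigenvectors of $H$ at $E_i$. This is impossible, and the claim follows.

**Step 4. Exact resonance and the size of the coupling.** Fix a nonzero $z\in C_c^\infty(\mathbb R)$ with $z\ge0$, and put
$$Z=2z\big(N(r-r_*)\big)\sum_i\cos\big((m_i-n_i)\theta\big),\qquad\eta_0=e^{-(2\beta+1)N}.$$
Then $\eta_0Z\to0$ in $\mathcal X$. For $0\le\eta\le(d+1)\eta_0$ and $\lambda\in\mathbb R^d$ with $|\lambda|\le N^{-5}$, let
$$\tilde Y=Y+\sum_j\lambda_ju_j+\eta Z .$$
By Step 3, $\bar P(H_N+\tilde Y)\bar P$ has isolated simple eigenvalues $E_i(\lambda,\eta)$. By (7.2), their Jacobian in $\lambda$ tends to the identity, uniformly.

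The differences $E_i(0,\eta)-e_i$ are negligible. The contraction principle therefore gives a negligible $\lambda(\eta)$, with bounded derivative, such that
$$E_i(\lambda(\eta),\eta)=e_i\qquad(i\le d).$$
The corresponding normalized eigenvectors $\psi_i^\eta$ differ negligibly from $\psi_i$. They are Lipschitz in $\eta$ with constant $CN^4$.

Define the couplings $g_i(\eta)=\langle\phi_i,\tilde Y\psi_i^\eta\rangle$, and put $\rho_i=|\phi_i(r_*)|$. By Lemma 3.2(iii):

- $\rho_i=e^{-(\sigma+o(1))m_i\log N}$;
- $\|\mathbb 1_{r\le b_2}\phi_i\|\le e^{-cN}\rho_i$;
- on the support of $Z$, $|\phi_i|$ is comparable to $\rho_i$ and its direction tends to $(1,0)$.

The number $a_i=\langle\phi_i,Z\psi_i\rangle$ involves finitely many channels of $\psi_i$. By the choice of $r_*$, channel $n_i$ contributes a term of modulus at least $c\rho_i/N$. The other channels have $|m|\ge cN$. Since $\psi_i\in H^1_{\rm loc}$, they have local $L^2$ norm $O(1/N)$, and so they contribute $O(\rho_iN^{-3/2})$. Hence $|a_i|\ge c\rho_i/N$.

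The potential $\tilde Y-\eta Z$ is supported in $r\le b_2$. The preceding bounds therefore give
$$g_i(\eta)-g_i(\eta')=(\eta-\eta')a_i+o(\eta_0|a_i|).$$
For each $i$, at most one of the values $\eta=\eta_0,2\eta_0,\dots,(d+1)\eta_0$ can then satisfy $|g_i(\eta)|<\eta_0|a_i|/4$. Choose a value that satisfies this for no $i$. Together with the upper bound from (3.1), we get
$$|g_i|=e^{-(\sigma+o(1))m_i\log N},\qquad\text{and hence}\qquad g_{i+1}/g_i\to0.\tag{7.4}$$
Define $W_N$ by $H_0+W_N=H_N+\tilde Y$. Then $W_N\to W$ in $\mathcal X$.

**Step 5. The dynamics.** Write $H_0+W_N=H_{\rm d}+G$, where
$$H_{\rm d}=H_N+\bar P\tilde Y\bar P,\qquad G=\tilde Y-\bar P\tilde Y\bar P .$$
By (7.3), $\|G\|\le C\epsilon_N$. On $\operatorname{Ran}(1-P')$, the number $e_i$ is a double eigenvalue of $H_{\rm d}$, with eigenvectors $\psi_i^\eta$ and $\phi_i$. It is at distance at least $\Delta$ from the rest of the spectrum. Let $\Pi$ be its eigenprojection and $\mathcal R$ its reduced resolvent on that subspace.

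The vectors $\Psi_\pm=2^{-1/2}(\psi_i^\eta\pm g_i|g_i|^{-1}\phi_i)$ satisfy
$$\Pi G\Psi_\pm=\pm|g_i|\Psi_\pm+O(\epsilon_N^2).$$
Put $\hat\Psi_\pm=\Psi_\pm-\mathcal R(1-P')G\Psi_\pm$, so that $\hat\Psi_\pm-\Psi_\pm\to0$. Then
$$\big\|(H_0+W_N-e_i\mp|g_i|)\hat\Psi_\pm\big\|\le C\epsilon_N^2/\Delta+\|P'\tilde Y\|\le e^{-(1.8\sigma+o(1))N\log N}.$$
Since $m_d\le1.5N$, this error is $o(|g_d|)$ by (7.4). Thus, uniformly for $0\le t\le\pi/|g_d|$,
$$e^{-it(H_0+W_N)}\psi_i=e^{-ite_i}\Big(\cos(|g_i|t)\,\psi_i-i\sin(|g_i|t)\frac{g_i}{|g_i|}\,\phi_i\Big)+o(1).\tag{7.5}$$

Start from $t=\pi/(2|g_d|)$. For $i=d-1,\dots,1$ in turn, move $t$ by at most $\pi/|g_i|$ so that $\cos(|g_i|t)=0$. By (7.4), each move changes the phases already fixed by $o(1)$. At the resulting time $t_N$, all the cosines in (7.5) tend to $0$.

Finally, $\log t_N=(\sigma+o(1))m_d\log N$, which gives $\ell(t_N)=(1+o(1))r_{m_d}$. By Lemma 3.2(ii), $\phi_i$ concentrates at radius $r_{m_i}$, and $(1+\delta)^{-1}\le r_{m_i}/r_{m_d}\le1$. This proves the proposition, and with it Theorem 2.2. ∎

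## Appendix A. Proof of Lemma 3.2

Discreteness of the spectrum of $h_m$ is proved in [MS, Appendix A]. Both endpoints are in the limit point case, so the eigenvalues are simple. With $M=m/r-A$ and $q=V-E$, the equation $h_m\phi=E\phi$ reads
$$\vartheta'=q-M\sin2\vartheta,\qquad(\log\rho)'=M\cos2\vartheta.\tag{A.1}$$
Where $|q|\le\epsilon|M|$ with $\epsilon<1$, the arc $|\vartheta|\le\frac12\arcsin\epsilon$ is invariant. This holds for increasing $r$ if $M>0$, and for decreasing $r$ if $M<0$.

*Parts (ii) and (iii).* For large $m$ we have
$$M\ge cm/r\ \text{ on }\ r\le(1-\gamma)r_m,\qquad -M\ge cr^\alpha\ \text{ on }\ r\ge(1+\gamma)r_m .$$
Since $\kappa<\alpha$, we may let $\epsilon\to0$ on both intervals as $m\to\infty$. By compactness there is a solution $\vartheta_{\rm in}$ that stays in the arc on the first interval, and a solution $\vartheta_{\rm out}$ that stays in it on the second. By (A.1) they are square integrable at $0$ and at $\infty$, respectively. So every eigenfunction is proportional to both.

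Integrating the second equation in (A.1) gives (ii). For bounded $m$ one uses the outer interval for large $r$ only. In particular $\rho^2\ge c/r_m$ somewhere in $[r_m/2,2r_m]$. Now (iii) follows from (A.1) and
$$\int_r^{r_m/2}M=\sigma m\log m+O(m)\qquad\text{for fixed } r.$$

*Part (i).* For large negative $m$, the solution $\vartheta_{\rm out}$ stays in a small arc on all of $(0,\infty)$. Then $\rho$ is not square integrable at $0$, so there are no levels.

For large positive $m$, the levels are the solutions of
$$\Theta_m(E):=\vartheta_{\rm in}(r_m)-\vartheta_{\rm out}(r_m)\in\pi\mathbb Z .$$
By (A.1), $|\Theta_m|\le Cm$ and $(\rho^2\partial_E\vartheta)'=-\rho^2$. Hence
$$-\partial_E\Theta_m=\rho_{\rm in}(r_m)^{-2}\int_0^{r_m}\rho_{\rm in}^2+\rho_{\rm out}(r_m)^{-2}\int_{r_m}^\infty\rho_{\rm out}^2\ \in\ (0,e^{Cm}].$$
This gives the number of levels and their spacing. All these estimates are uniform under bounded changes of $V$.

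*Part (iv).* Except for at most one $E$, which is then covered by approximation, $q$ is asymptotic to a nonzero multiple of $r^\kappa$. Let $m$ be real, and let $\hat r\sim r_m$ be the zero of $M$. Put
$$\Lambda=q(\hat r)^2/B(\hat r)\sim c\,m^{\sigma(2\kappa+1-\alpha)},\qquad r=\hat r+y\,|q(\hat r)|/B(\hat r).$$
We have $rM(r)=-\int_{\hat r}^r sB(s)\,ds$, and $|q|/B=o(r)$. So for $|y|\ge2$ we get $|M|\ge\frac32|q|$, and the angles stay in the arc. For $|y|\le2$,
$$d\vartheta/dy=\Lambda\big(\pm1+y\sin2\vartheta+o(1)\big).$$
With $y$ frozen, the equation $\dot\vartheta=1+y\sin2\vartheta$ has mean angular speed $\sqrt{(1-y^2)_+}$. Comparison on short intervals of $y$ therefore gives $\Theta_m(E)=\pm(\pi/2+o(1))\Lambda$.

Since $2\kappa+1>\alpha$, the continuous function $m\mapsto\Theta_m(E)$ takes a value in $\pi\mathbb Z$ on $[N,(1+\delta)N]$ once $N$ is large. For that real $m$, $E$ is an eigenvalue of $h_m$. Replace $m$ by a nearest element $m'$ of the given class in the interval. This produces the error $|m'-m|\,\|\phi/r\|=O(1/r_N)$. ∎

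## Appendix B. Separation of levels

**Lemma B.1.** *In the setting of Lemma 3.2, let $e_1,\dots,e_d\in(-E_*+1,E_*-1)$ be levels in distinct channels $m_i\in[N,2N]$. For large $N$ there is a smooth, compactly supported radial potential of $C^k$ norm at most $e^{-N}$ with the following property. After it is added, each of these levels is at distance at least $e^{-CN}$ from all other levels with $0.9N<m\le2N$.*

*Proof.* Levels in the same channel are separated by Lemma 3.2(i). Consider two levels in channels $m<m^*$ of the given range, at distance at most $e^{-N}$. We mark the quantities of the second by a star, and put $\nu=m^*-m$.

On $(0,r_N/10]$ we have $cN/r\le M\le2N/r$ and $|\vartheta|,|\vartheta^*|\le\epsilon$, where $1/N\le\epsilon\to0$. By (A.1),
$$|\vartheta^*-\vartheta|'\le-\frac{cN}r|\vartheta^*-\vartheta|+\frac{3\epsilon\nu}r,\qquad\text{so}\qquad|\vartheta^*-\vartheta|\le\frac{C\epsilon\nu}N .$$
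Consequently
$$\Big(\log\frac{\rho^*}\rho\Big)'=\frac\nu r\cos2\vartheta^*+M(\cos2\vartheta^*-\cos2\vartheta)\ge\frac\nu r(1-C\epsilon^2)\ge\frac1{2r}.\tag{B.1}$$

Let $\xi_1,\xi_2\ge0$ be fixed bumps in the variable $r/r_N$, supported in $[0.01,0.02]$ and $[0.04,0.08]$. Put $v_j=\int\xi_j\rho^2$. By (B.1), $v_2^*/v_2\ge2v_1^*/v_1$. By Lemma 3.2(iii), $v_j\ge e^{-CN}$. Therefore $\max_j|v_j^*-v_j|\ge e^{-CN}$, with a larger $C$.

There are only polynomially many pairs of levels. So we can choose $\lambda\in[0,1]$ such that, for all the pairs considered,
$$|v_1^*-v_1+\lambda(v_2^*-v_2)|\ge e^{-C_1N}.$$
Add the potential $s(\xi_1+\lambda\xi_2)$ with $0\le s\le e^{-C_2N}$. By the spacing in Lemma 3.2(i), the derivative in $s$ of each relevant level varies by at most $se^{CN}$. For large $C_2$, the difference of the two levels in each pair is therefore monotone in $s$, with slope at least $\frac12e^{-C_1N}$ in modulus.

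For large $C_3$, the values of $s$ at which some difference is smaller than $e^{-C_3N}$ have total measure less than $e^{-C_2N}$. Choose any other $s$. Pairs that were initially more than $e^{-N}$ apart remain at least $\frac12e^{-N}$ apart. ∎
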